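\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\s}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Necessary and sufficient conditions for the global solvability of multi-dimensional backward stochastic differential equations with interacting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

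\begin{document}
\maketitle

\begin{abstract}
We determine exactly how strongly the equations of a system of backward stochastic differential equations (BSDEs) may interact. Suppose that the $i$th component of the generator grows like $\psi(|z^i|)+\phi(|z|)$, where $\psi$ and $\phi$ are at most quadratic. Under the usual local Lipschitz condition, all such systems are globally solvable for all bounded terminal values if and only if
\[
\int_1^\infty\frac{r\dd r}{\phi(r)\,[\phi(r)+\psi(r)]}=\infty .
\]
When the integral converges, some two-dimensional system has no solution even in class (D). For $\psi=r^q$ and $\phi=1+r^p$ the condition reads $p+q\le2$. Non-existence is therefore not a quadratic phenomenon, and the known local theorems for sub-quadratic and diagonally quadratic generators have no global counterparts. We also treat individual generators. For one that is homogeneous of degree $p\in(1,2)$ and contains no smaller system of two or more equations, a weak form of the a priori boundedness condition is both necessary and sufficient for global solvability. For two quadratic equations driven by one Brownian motion, solvability is decided by the sign of a discriminant whenever the latter is nonzero.

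\medskip\noindent
\emph{Keywords:} Multi-dimensional BSDE; Diagonally quadratic generator; Global solution; Non-existence; Nagumo condition; BMO martingale.

\noindent\emph{MSC:} 60H10.
\end{abstract}

\section{Introduction}

Fix $T\in(0,\infty)$ and a $d$-dimensional Brownian motion $B$, and let $(\F_t)_{t\in[0,T]}$ be its augmented filtration. We study the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\dd s-\int_t^T Z_s\dd B_s,\qquad t\in[0,T].
\end{equation}
The terminal value $\xi$ is a bounded $\F_T$-measurable vector in $\R^n$, the generator $g(\omega,t,y,z)$ is progressively measurable, and $(Y,Z)$ takes values in $\R^n\times\R^{n\times d}$. We write $g^i$, $y^i$ and $z^i$ for the $i$th rows.

Linear equations go back to Bismut \cite{Bis}. Pardoux and Peng \cite{PP} solved \eqref{bsde} in every dimension for Lipschitz generators, and Kobylanski \cite{Kob} reached quadratic growth in $z$ for $n=1$. Peng \cite{Peng} asked what happens for systems. Tevzadze \cite{Tev} solved quadratic systems with small data, and Frei and dos Reis \cite{FdR} found a quadratic system with no solution. For large data, the theorems of Xing and \v Zitkovi\'c \cite{XZ}, Jackson and \v Zitkovi\'c \cite{JZ} and Jackson \cite{Jac} combine a structure of the quadratic terms with an a priori boundedness condition, known as (AB). Wang \cite{Wang} recently proved existence for a family of two-dimensional systems arising in games.

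Another line of work assumes only inequalities on the growth of $g$, and there the local theory is well developed. Cheridito and Nam \cite{CN} obtained solutions on a short interval for sub-quadratic generators. Hu and Tang \cite{HT} and Fan, Hu and Tang \cite{FHT23} did so when $g^i$ is quadratic in $z^i$ and sub-quadratic in the other rows. Each global theorem needs something more. The interaction obeys a one-sided linear bound in \cite{CN} and in Bahlali, Essaky and Hassani \cite{BEH}. It is bounded in $z$ in \cite{HT}, and logarithmic in Tang and Yang \cite{TY}. Stronger interactions are admitted in \cite{FHT23}, Luo \cite{Luo} and Fan, Hu and Tang \cite{FHT25,FHT26}, at the price of strict quadratic lower bounds or triangular structure. These works leave open how much of this is needed, and where the boundary of global solvability lies. In particular, \cite[Remark 2.8]{FHT25} regards (AB) as too restrictive and calls for better conditions.

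The present paper locates that boundary. Theorem \ref{thm:test} shows that a diagonal growth $\psi$ and an interaction $\phi$ guarantee global solvability if and only if
\begin{equation}\label{test}
\I(\psi,\phi):=\int_1^\infty\frac{r\dd r}{\phi(r)\,[\phi(r)+\psi(r)]}
\end{equation}
is infinite. For constant $\phi$ this is the classical condition of Nagumo \cite{Nag} for scalar second order equations. On the positive side, a diagonal exponent $q\in[1,2]$ may be combined with any interaction exponent $p\le 2-q$, with no sign, convexity or triangularity assumption. On the negative side, solutions can fail to exist for growth $|z|(\log|z|)^{1/2+\eps}$, and for diagonally quadratic systems with a Lipschitz interaction. Theorem \ref{thm:hom} shows that non-existence is not confined to specially designed generators: \emph{every} homogeneous generator of degree $p\in(1,2)$ that violates a weak form of (AB) fails to be globally solvable. The converse holds if the system contains no smaller system of two or more equations. Theorem \ref{thm:disc} treats the endpoint $p=2$ in the plane. We do not obtain a criterion for individual quadratic generators when $n\ge3$.

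The proofs are geometric. Non-existence comes from forward equations whose noise is tangent to a moving hypersurface, so that the solution is confined to a set shrinking from infinity in finite time. Tangential noise is a familiar device in stochastic representations of curvature flows (Soner and Touzi \cite{ST}). The relation between tangential directions and invariant sets appears in Chueh, Conley and Smoller \cite{CCS} and in Buckdahn, Quincampoix and R\u a\c scanu \cite{BQR}. The new ingredient is a convex profile, built from $\psi$ and $\phi$, which shrinks as fast as possible up to a constant factor. The same profile gives the a priori estimate and the counterexample, and this is why the criterion is exact.

Section \ref{sec:2} contains the notations, the results and examples. The two halves of Theorem \ref{thm:test} are proved in Sections \ref{sec:3} and \ref{sec:4}, and the other two theorems in Section \ref{sec:5}. The Appendix collects the standard facts that we use.

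\section{Notations and statement of main results}\label{sec:2}

\subsection{Notations}

The Euclidean norm is $|\cdot|$, and $\sgn x:={\bf 1}_{x>0}-{\bf 1}_{x\le0}$. Let $L^\infty$ be the space of bounded $\F_T$-measurable vectors and $\s^\infty$ the space of bounded continuous adapted processes. Let $\BMO$ be the space of progressively measurable $Z$ with
\[
\|Z\|_{\BMO}^2:=\sup_\tau\Big\|\E_\tau\int_\tau^T|Z_s|^2\dd s\Big\|_\infty<\infty ,
\]
where $\tau$ ranges over stopping times and $\E_\tau:=\E[\,\cdot\mid\F_\tau]$. The same symbols are used on subintervals.

A \emph{solution} of \eqref{bsde} has $Y$ continuous and adapted and $\int_0^T|Z_s|^2\dd s<\infty$ almost surely. It is \emph{bounded} if $(Y,Z)\in\s^\infty\times\BMO$. It is \emph{of class} (D) if the variables $Y_\tau$ are uniformly integrable, which is the case for all bounded and all square-integrable solutions. We call $g$ \emph{globally solvable} if \eqref{bsde} has a bounded solution on $[0,T]$ for every $\xi\in L^\infty$. Assumptions on $g$ are meant to hold for almost every $(\omega,t)$ and all values of the other variables.

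We use the continuity assumption of the local theory in \cite{HT,FHT23}.
\begin{itemize}
\item[(H1)] There are $\kappa\ge0$ and $\delta\in[0,1)$ such that $|g(t,0,0)|\le\kappa$ and, for each $i$,
\begin{align*}
|g^i(t,y,z)-g^i(t,\bar y,\bar z)|\le{}&\kappa(1+|z|+|\bar z|)\big(|y-\bar y|+|z^i-\bar z^i|\big)\\
&+\kappa(1+|z|^\delta+|\bar z|^\delta)\sum_{j\ne i}|z^j-\bar z^j| .
\end{align*}
\end{itemize}

\subsection{The exact growth condition for global solvability}

The functions $\psi$ and $\phi$ are subject to the following conditions.
\begin{itemize}
\item[(G)] The function $\psi:[0,\infty)\to[0,\infty)$ is convex with $\psi(0)=0$. The function $\phi:[0,\infty)\to(0,\infty)$ is continuous and nondecreasing. Both $\psi(r)/r^2$ and $\phi(r)/r^2$ are nonincreasing on $(0,\infty)$.
\end{itemize}
The choice $\psi\equiv0$ is allowed. The growth assumption on the generator is one-sided.
\begin{itemize}
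\item[(H2)] There is $\beta\ge0$ such that, for each $i$,
\[
\sgn(y^i)\,g^i(t,y,z)\le\beta(1+|y|)+\psi(|z^i|)+\phi(|z|).
\]
\end{itemize}

\begin{thm}\label{thm:test}
Let $n\ge2$, $d\ge1$ and $T>0$, and let $(\psi,\phi)$ satisfy {\rm(G)}.
\begin{itemize}
\item[(i)] Suppose that $\I(\psi,\phi)=\infty$. If $g$ satisfies {\rm(H1)} and {\rm(H2)}, then \eqref{bsde} has exactly one bounded solution for every $\xi\in L^\infty$. The norm $\|Y\|_{\s^\infty}$ is bounded in terms of $\|\xi\|_\infty$, $n$, $\beta$, $T$, $\psi$ and $\phi$ only.
\item[(ii)] Suppose that $\I(\psi,\phi)<\infty$. Then there are $\xi\in L^\infty$ and a generator $g(\omega,t,z)$, satisfying {\rm(H1)} and
\[
|g^i(\omega,t,z)|\le\psi(|z^i|)+\phi(|z|),\qquad i=1,\dots,n,
\]
for which \eqref{bsde} has no solution of class {\rm(D)}.
\end{itemize}
\end{thm}

Evaluating the integral gives the following cases. Here $\asymp$ means comparable as $r\to\infty$.

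\begin{cor}\label{cor:scales}
Let $n\ge2$, $p,a\ge0$ and $q\in[1,2]$, and assume {\rm(G)}. All generators satisfying {\rm(H1)} and {\rm(H2)} are globally solvable if and only if the condition in the last column holds:
\[
\begin{array}{l|l|l}
\text{diagonal growth}&\text{interaction}&\text{condition}\\ \hline
\psi\asymp r^q&\phi\asymp r^p&p+q\le2\\
\psi\equiv0&\phi\asymp r(\log r)^a&a\le1/2\\
\psi\asymp r^2&\phi\asymp(\log r)^a&a\le1 .
\end{array}
\]
\end{cor}

\subsection{The exact structure condition for homogeneous generators}

When $\I(\psi,\phi)$ is finite, solvability depends on the particular generator. Let $g_0:\R^{n\times d}\to\R^n$ be locally Lipschitz and positively homogeneous of degree $p$, that is, $g_0(\lambda z)=\lambda^pg_0(z)$ for $\lambda\ge0$. Consider the following condition.
\begin{itemize}
\item[(AB$'$)] There are nonzero vectors $a_1,\dots,a_k\in\R^n$, $k\ge2$, with $a_1+\dots+a_k=0$ such that, for each $j$,
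\[
a_j^\top g_0(z)\le0\quad\text{whenever}\quad a_j^\top z=0 .
\]
\end{itemize}
Condition (AB) of \cite{XZ} asks for $a_j^\top g\le C(1+|a_j^\top z|^2)$ along vectors that positively span $\R^n$. For $g=g_0$ it implies (AB$'$), by homogeneity. Call a subspace $E\subset\R^n$ \emph{invariant} if $g_0(z)\in E$ whenever all columns of $z$ lie in $E$. Such a subspace carries a closed system of $\dim E$ equations.

\begin{thm}\label{thm:hom}
Let $n\ge2$ and $p\in(1,2)$, and let $g(t,y,z)=g_0(z)+h(t,y,z)$, where $h$ is bounded and satisfies {\rm(H1)}.
\begin{itemize}
\item[(i)] If $g$ is globally solvable, then {\rm(AB$'$)} holds.
\item[(ii)] Suppose that $g_0$ has no invariant subspace $E$ with $2\le\dim E<n$; this is automatic for $n=2$. If {\rm(AB$'$)} holds, then $g$ is globally solvable, and the bounded solution is unique.
\end{itemize}
\end{thm}

At $p=2$ the answer changes. Let $n=2$ and $g(z)=\sum_{k=1}^dQ(z_k)$, where the $z_k$ are the columns of $z$ and the components of $Q:\R^2\to\R^2$ are quadratic forms. Let $\Delta$ be the discriminant of the binary cubic form
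\[
c(u):=u^1Q^2(u)-u^2Q^1(u).
\]
Thus $\Delta>0$ if $c$ has three non-proportional real linear factors, and $\Delta<0$ if $c$ is nonzero and has a definite quadratic factor.

\begin{thm}\label{thm:disc}
\begin{itemize}
\item[(i)] If $\Delta<0$, there is $v\in\R^2$ such that \eqref{bsde} with $\xi=v{\bf 1}_A$ has no bounded solution for any $A\in\F_T$ with $0<\PP(A)<1$.
\item[(ii)] If $\Delta>0$ and $d=1$, then $g$ is globally solvable.
\end{itemize}
\end{thm}

Part (ii) is due in substance to Wang \cite{Wang}. We only reduce it to that work and to \cite{FHT25} by a linear change of variables.

\subsection{Illustrating examples}

\begin{ex}[Two equations]
Let
\[
g^1=\theta_1|z^1|^p+\vartheta_1|z^2|^p,\qquad g^2=\vartheta_2|z^1|^p+\theta_2|z^2|^p .
\]
For a unit vector $a$, the condition $a^\top z=0$ means $z=a^\perp\zeta$ with $\zeta\in\R^{1\times d}$. Then $a^\top g(z)=|\zeta|^p\chi(a)$ with $\chi$ odd and continuous. So $\chi$ vanishes at some pair $\pm a$, and (AB$'$) holds. For $p\in(1,2)$ the system is therefore globally solvable for all coefficients.

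For $p=2$ this is the model system of \cite{JKL} and \cite[Section 2.4]{FHT25}. Theorem \ref{thm:disc} applies with
\[
\Delta=\theta_1^2\theta_2^2+18\,\theta_1\theta_2\vartheta_1\vartheta_2-4\,\theta_1^3\vartheta_1-4\,\theta_2^3\vartheta_2-27\,\vartheta_1^2\vartheta_2^2 .
\]
The generator of \cite{FdR} has $\theta_1=\vartheta_1=0$ and $\theta_2\vartheta_2>0$, so $\Delta<0$.
\end{ex}

\begin{ex}[Three equations]
For $p\in(1,2)$ the generator $g=(|z^2|^p,|z^3|^p,|z^1|^p)^\top$ is not globally solvable, whatever $T$ is. Let $a=(\alpha_1,\alpha_2,\alpha_3)^\top\ne0$ satisfy the inequality in (AB$'$), and suppose that $\alpha_1>0$. Take $z$ with a single nonzero column, equal to $(\alpha_2,-\alpha_1,0)^\top$ and then to $(0,-\alpha_3,\alpha_2)^\top$. This gives
\[
\alpha_1^{1+p}+\alpha_3|\alpha_2|^p\le0,\qquad \alpha_1|\alpha_3|^p+\alpha_2|\alpha_2|^p\le0 .
\]
Hence $\alpha_2,\alpha_3<0$ and $\alpha_1\le|\alpha_2|\vee|\alpha_3|$. By cyclic symmetry, $\alpha_1+\alpha_2+\alpha_3<0$ in all cases, so (AB$'$) fails.

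Adding a fourth equation with $g^4=0$ restores (AB$'$) but not solvability. The assumption on invariant subspaces in Theorem \ref{thm:hom}(ii) thus cannot be dropped.
\end{ex}

\begin{ex}[Smooth Markovian data]
Let $d=1$, identify $\R^2$ with $\mathbb C$, and take $g(z)=-{\rm i}|z|^{p-1}z$ with $p\in(1,2)$. The pair $Y_t=a(t)e^{{\rm i}B_t}$, $Z_t={\rm i}Y_t$ solves the equation if $a>0$ and $a'=a/2-a^p$. For large $a(T)$ the function $a$ explodes at some time in $(0,T)$. By Proposition \ref{pro:uniq}, the terminal value $a(T)e^{{\rm i}B_T}$ then has no bounded solution.
\end{ex}

\subsection{Connections to existing results}

For $\psi\asymp r^2$, the admissibility of a bounded interaction is due to \cite{HT,FHT23}, and that of a logarithmic one to \cite{TY}. Corollary \ref{cor:scales} shows that no higher power of the logarithm is admissible.

Theorem 2.5 of \cite{FHT23} allows $\psi\asymp r^2$ and $\phi\asymp r^{1+\delta}$, provided that each $g^i$ or $-g^i$ is strictly quadratic in $z^i$. The same strictness appears in assumptions (C1a)(i) and (C1b)(i) of \cite{FHT25}. By Theorem \ref{thm:test}(ii), it cannot be removed from \cite[Theorem 2.5]{FHT23}, even for $\delta=0$. Our counterexamples satisfy (H1), so they do have local solutions.

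For the generators of Theorem \ref{thm:hom}(ii), no sufficient condition weaker than (AB$'$) exists. Remark \ref{rmk:p2} shows that (AB$'$) is also necessary for a priori bounds in the quadratic case.

\section{Global bounded solution: proof of Theorem \ref{thm:test}(i)}\label{sec:3}

\subsection{The profile}

In this subsection and the next, (G) holds and $\phi$ is strictly increasing and unbounded. Put
\[
\Gamma_\theta(r):=\theta\psi(r)+\phi(r),\qquad\theta\in[0,1].
\]
For $V\ge V_*:=1+\phi(0)$ define
\begin{equation}\label{RL}
\rho(\theta,V):=\Gamma_\theta^{-1}(V),\qquad R(\theta,V):=\frac{\rho(\theta,V)^2}{V},\qquad L(V):=\int_0^1R(\theta,V)\dd\theta .
\end{equation}
These quantities have a geometric meaning. At a point of a plane curve with normal $(1,\theta)$, a tangential noise of size $\rho$ permits an inward drift of size $V$. The drift beats the It\^o correction if the radius of curvature is at least of order $R$. So a convex curve that shrinks with speed $V$ must have size at least of order $L(V)$.

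\begin{lem}\label{lem:L}
The function $R$ is positive, continuous, nonincreasing in $\theta$ and nondecreasing in $V$. Moreover,
\begin{equation}\label{key}
\Gamma_\theta(r)\le V+\frac{r^2}{R(\theta,V)},\qquad r\ge0,
\end{equation}
and $\I(\psi,\phi)<\infty$ if and only if $\int_{V_*}^\infty L(V)V^{-2}\dd V<\infty$.
\end{lem}

\begin{proof}
The function $\rho$ is positive, continuous, nonincreasing in $\theta$ and increasing in $V$. We have $R=\rho^2/\Gamma_\theta(\rho)$, and $r^2/\Gamma_\theta(r)$ is nondecreasing by (G). This gives the first assertion. For $r\le\rho$ we have $\Gamma_\theta(r)\le V$, and for $r\ge\rho$ we have $\Gamma_\theta(r)\le r^2/R$. This gives \eqref{key}.

Since $\rho^2=\int_0^\infty2r{\bf 1}_{\Gamma_\theta(r)<V}\dd r$, Fubini's theorem yields
\[
\int_{V_*}^\infty\frac{L(V)}{V^2}\dd V=\int_0^\infty\!\!\int_0^1\frac{r}{(V_*\vee\Gamma_\theta(r))^2}\dd\theta\dd r .
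\]
For large $r$ we have $\phi(r)\ge V_*$, and the inner integral then equals $r/(\phi(r)[\phi(r)+\psi(r)])$.
\end{proof}

\subsection{The a priori estimate}

Assume (H2), and let $(Y,Z)$ be a bounded solution on an interval $[t_0,T]$. Put
\[
m(t):=\max_i\Big\|\sup_{s\in[t,T]}|Y^i_s|\Big\|_\infty .
\]

\begin{pro}\label{pro:est}
Let $t_0\le t\le b\le T$, $K\ge m(t)$ and $V\ge V_*$. If $L(V)\ge8n^2K$, then
\begin{equation}\label{est}
m(t)\le m(b)+\frac{4n^2K^2}{L(V)}+2\big(\beta+\beta\sqrt n\,K+n^2V\big)(b-t).
\end{equation}
\end{pro}

\begin{proof}
Write $R(\theta)=R(\theta,V)$ and $L=L(V)$. Let $\vartheta:[0,L/(4n)]\to[0,1]$ be the inverse of
\[
\theta\mapsto\frac1{4n}\int_0^\theta R(u)\dd u .
\]
Since $R$ is nonincreasing, $\int_0^\theta R\ge\theta L$, and so $\vartheta(x)\le4nx/L$. The function $H(x):=\int_0^{|x|}\vartheta(u)\dd u$ is of class $C^2$. On $[-K,K]$ it satisfies
\begin{equation}\label{H}
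0\le H\le\frac{4nK^2}{L},\qquad |H'|\le\frac1{2n},\qquad H''=\frac{4n}{R(|H'|)} .
\end{equation}

Fix $i$. On $[t,b]$ set $\theta_j:=|H'(Y^j)|$ and
\[
U:=|Y^i|+\sum_{j=1}^nH(Y^j),\qquad W:=\sgn(Y^i)Z^i+\sum_{j=1}^nH'(Y^j)Z^j .
\]
Then $W\in\BMO$ and $\sum_j\theta_j\le1/2$. The It\^o--Tanaka formula gives
\begin{equation}\label{ito}
{\rm d}U_s\ge\Big(\frac12\sum_jH''(Y^j)|Z^j|^2-D\Big)\dd s+W\dd B_s,
\end{equation}
where
\[
D:=\sgn(Y^i)\,g^i(s,Y,Z)+\sum_j\theta_j\sgn(Y^j)\,g^j(s,Y,Z).
\]

We have $|Z^i|\le\frac12(2|W|)+\sum_j\theta_j|Z^j|$, and the weights $\frac12,\theta_1,\dots,\theta_n$ add up to at most one. As $\psi$ is convex, nondecreasing and zero at the origin,
\[
\psi(|Z^i|)\le\frac12\psi(2|W|)+\sum_j\theta_j\psi(|Z^j|).
\]
By (G) we also have $\phi(|Z|)\le\phi(\sqrt n\max_j|Z^j|)\le n\sum_j\phi(|Z^j|)$. Together with (H2), these inequalities give
\[
D\le2\beta(1+\sqrt n\,K)+\frac12\psi(2|W|)+2n\sum_j\Gamma_{\theta_j}(|Z^j|).
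\]
By \eqref{key} and \eqref{H},
\[
2n\,\Gamma_{\theta_j}(|Z^j|)\le2nV+\frac12H''(Y^j)|Z^j|^2 .
\]
Finally, (G) implies $\psi(r)\le\psi(1)(r+r^2)$. So \eqref{ito} becomes
\[
{\rm d}U_s\ge-\Big[2\big(\beta+\beta\sqrt n\,K+n^2V\big)+\psi(1)(1+2|W|)|W|\Big]\dd s+W\dd B_s .
\]
Since $|Y^i|\le U$ and $U_b\le m(b)+4n^2K^2/L$, Lemma \ref{lem:gir} yields \eqref{est}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:test}(i)}

If $\phi$ is bounded, replace it by $\phi(r)+\log(e+r)$. The integral \eqref{test} remains infinite, because $\psi(r)\le\psi(1)r^2$ for $r\ge1$. If $\phi$ is unbounded, replace it by the comparable function $\phi(r)+r/(1+r)$. Both replacements preserve (G) and (H2). We may thus assume that $\phi$ is strictly increasing and unbounded.

By Lemma \ref{lem:L}, the function $L$ is continuous and nondecreasing, and $\int_{V_*}^\infty L(V)V^{-2}\dd V=\infty$. In particular $L(V)\to\infty$. For a bounded solution on $[t_0,T]$, inequality \eqref{est} with $K=m(t_0)$ and arbitrarily large $V$ shows that $m$ is continuous.

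Let $M_k:=2^k(1+\|\xi\|_\infty)$ for $k\ge0$, and let $V_k$ be the least $V\ge V_*$ with $L(V)\ge32n^2M_k$. Then $V_k\uparrow\infty$ and
\[
\int_{V_k}^{V_{k+1}}\frac{L(V)}{V^2}\dd V\le\frac{64n^2M_k}{V_k}.
\]
Hence $\sum_kM_k/V_k=\infty$, and so $\sum_k(1\wedge(M_k/V_k))=\infty$.

Suppose that $m(b)=M_k$ and $m(t)=2M_k$. Apply \eqref{est} with $K=2M_k$ and $V=V_k$. The second term on its right is at most $M_k/2$, so
\[
b-t\ge\frac{M_k}{4(\beta+2\beta\sqrt n\,M_k+n^2V_k)}\ge c\Big(1\wedge\frac{M_k}{V_k}\Big),
\]
with $c=c(n,\beta)>0$. Choose $N$ such that $c\sum_{k<N}(1\wedge(M_k/V_k))>T$. Since $m$ is continuous and $m(T)<M_0$, it follows that $m(t_0)<M_N$. This bound does not depend on $t_0$, and Corollary \ref{cor:cont} completes the proof.\qed

\section{Non-existence: proof of Theorem \ref{thm:test}(ii)}\label{sec:4}

\subsection{Confinement to a moving set}

\begin{lem}\label{lem:conf}
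Let $f:\R^n\times\R^{n\times d}\to\R^n$ be locally Lipschitz. Let $w\in C^2([t_1,t_2]\times\R^n)$ be such that $\mathcal K:=\{w\le0\}$ is compact. Suppose that at each point with $w=0$ we have $\nabla_yw\ne0$, and that at each such point some $z\in\R^{n\times d}$ satisfies
\begin{equation}\label{conf}
(\nabla_yw)^\top z=0,\qquad \partial_tw-(\nabla_yw)^\top f(y,z)+\frac12\tr\big(z^\top D_y^2w\,z\big)<0 .
\end{equation}
Let $\eta$ be $\F_{t_1}$-measurable with $(t_1,\eta)\in\mathcal K$. Then there is a bounded progressively measurable $Z$ such that the solution of
\begin{equation}\label{fwd}
{\rm d}Y_t=-f(Y_t,Z_t)\dd t+Z_t\dd B_t
\end{equation}
with $Y_{t_1}=\eta$ satisfies $(t,Y_t)\in\mathcal K$ for all $t\in[t_1,t_2]$.
\end{lem}

\begin{proof}
We assign to each point of $\mathcal K$ an open ball in $[t_1,t_2]\times\R^n$ around it and a bounded Lipschitz field $\zeta(t,y)$ on that ball. If $w<0$ at the point, take a ball inside $\{w<0\}$ and $\zeta=0$. If $w=0$, take $\zeta=(I-\nu\nu^\top)z$ with $\nu=\nabla_yw/|\nabla_yw|$. Choose the ball so small that \eqref{conf} holds on it with $\zeta(t,y)$ in place of $z$.

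Extract a finite subcover of $\mathcal K$. There is $\eps>0$ such that the $2\eps$-neighborhood of each point of $\mathcal K$ lies in one of its balls.

Starting from a point of $\mathcal K$, select the first such ball. Solve \eqref{fwd} with $Z_t=\zeta(t,Y_t)$ until $(t,Y_t)$ has moved a distance $\eps$ or $t=t_2$. During this step either $w(t,Y_t)$ stays negative, or it is nonincreasing by It\^o's formula and \eqref{conf}. So the process stays in $\mathcal K$, and the step can be repeated. The coefficients are bounded uniformly over all steps, so the process has a limit at the supremum of the switching times. Hence almost surely $t_2$ is reached in finitely many steps.
\end{proof}

\subsection{Squares shrinking from infinity}

Assume that $\I(\psi,\phi)<\infty$. Then $\phi$ is unbounded. We first replace it by
\[
\tilde\phi(r):=\frac{\phi(0)}{1+\phi(1)}\Big[\min\big\{\phi(r\vee1),(r\vee1)^{3/2}\big\}+\frac r{1+r}\Big]\le\phi(r).
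\]
The pair $(\psi,\tilde\phi)$ satisfies (G). Also $\I(\psi,\tilde\phi)<\infty$, since its integrand is at most a constant times the sum of $r^{-2}$ and the integrand of $\I(\psi,\phi)$. By (G), $0\le\tilde\phi'\le2\tilde\phi/r$ and $0\le\psi'\le2\psi/r$ almost everywhere, and $\tilde\phi$ is smooth on $[0,1]$. We may thus assume that $\phi$ is strictly increasing and unbounded, and that $\psi$ and $\phi$ are locally Lipschitz with
\begin{equation}\label{der}
0\le\psi'(r)\le C(1+r),\qquad0\le\phi'(r)\le C(1+r^{1/2}).
\end{equation}
Let $\rho$, $R$ and $L$ be as in \eqref{RL}.

It suffices to treat $n=2$, since further equations can be given zero generator and zero terminal value. Put $\sigma(x):=(-1)\vee(x\wedge1)$ and
\begin{equation}\label{f}
f^i(y,z):=\sigma(y^i)\big[\psi(|z^i|)+\phi(|z|)\big],\qquad i=1,2 .
\end{equation}
Write $\square(A):=[-A,A]^2$.

\begin{lem}\label{lem:stage}
Let $A>1$ and $V\ge V_*$, and put $t_2:=t_1+5(A-1)/V$. Suppose that $t_2\le T$. For every $\F_{t_1}$-measurable $Y_{t_1}\in\square(A)$ there is a bounded $Z$ such that the solution of \eqref{fwd} with $f$ given by \eqref{f} is bounded on $[t_1,t_2]$ and satisfies
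\[
Y_{t_2}\in\square\big(1+2L(V)+2\pi\big).
\]
\end{lem}

\begin{proof}
Let $\ell:=L(V)+\pi$, and let $\vartheta:[0,\ell]\to[0,1]$ be the inverse of
\[
\theta\mapsto\int_0^\theta\Big(R(u,V)+\frac1{\sqrt{u(1-u)}}\Big)\dd u .
\]
The derivative of $\vartheta$ vanishes at both endpoints. Extending $\vartheta$ by $0$ on the left and by $1$ on the right therefore gives a $C^1$ function on $\R$. Its primitive $F(x):=\int_{-\infty}^x\vartheta(u)\dd u$ is convex and of class $C^2$. It vanishes on $(-\infty,0]$, has slope one on $[\ell,\infty)$, and satisfies
\begin{equation}\label{F}
0<F(\ell)\le\ell,\qquad F''\le\frac1{R(F',V)} .
\end{equation}

Let $a(t):=A-V(t-t_1)/5$, which decreases from $A$ to $1$, and define
\[
w(t,y):=F(x_1)+F(x_2)-2F(\ell),\qquad x_i:=|y^i|-a(t).
\]
This function is of class $C^2$. If $w\le0$, then $x_i\le\ell+F(\ell)\le2\ell$. Hence
\[
\square(a(t))\subset\{w(t,\cdot)\le0\}\subset\square(a(t)+2\ell),
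\]
and it remains to verify the hypothesis of Lemma \ref{lem:conf}.

Let $w(t,y)=0$. One of $x_1,x_2$ is at least $\ell$, and by symmetry we assume $x_1\ge\ell$. Then $F'(x_1)=1$ and $F''(x_1)=0$. Put
\[
\theta:=F'(x_2),\qquad\rho:=\rho(\theta,V),\qquad s_i:=\sgn y^i,
\]
so that $\nabla_yw=(s_1,s_2\theta)^\top\ne0$. Let $z$ have first column $(-s_1\theta\rho,\ s_2\rho)^\top$ and all other columns zero. Then $(\nabla_yw)^\top z=0$.

Since $a\ge1$, we have $\sigma(y^1)=s_1$, and also $\sigma(y^2)=s_2$ if $\theta>0$. Therefore
\[
(\nabla_yw)^\top f(y,z)\ge\phi(|z|)+\theta\psi(|z^2|)\ge\Gamma_\theta(\rho)=V .
\]
By \eqref{F},
\[
\frac12\tr\big(z^\top D^2_yw\,z\big)=\frac12F''(x_2)\rho^2\le\frac V2 .
\]
Finally, $\partial_tw=(1+\theta)V/5\le2V/5$. The expression in \eqref{conf} is thus at most $-V/10$.
\end{proof}

\begin{pro}\label{pro:down}
There is $K<\infty$ with the following property. For every $y\in\R^2$ there is a bounded $Z$ on $[T/2,T]$ such that the solution of \eqref{fwd} with $Y_{T/2}=y$ is bounded and satisfies $|Y_T|\le K$.
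\end{pro}

\begin{proof}
For integers $k\ge1$ with $2^k\ge V_*$ put $A_k:=k+2L(2^k)+2\pi$. As $L$ is nondecreasing, Lemma \ref{lem:L} gives $\sum_k2^{-k}L(2^k)<\infty$. So we can choose $k_0$ with
\[
\sum_{k\ge k_0}5A_{k+1}2^{-k}\le\frac T2 .
\]
Lemma \ref{lem:stage} with $V=2^k$ leads from $\square(A_{k+1})$ into $\square(A_k)$ in time at most $5A_{k+1}2^{-k}$. Any $y$ lies in some $\square(A_N)$ with $N>k_0$. Applying the lemma for $k=N-1,\dots,k_0$, we reach $\square(A_{k_0})$ by time $T$. Afterwards take $Z=0$. Each coordinate then moves by at most $T\phi(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:test}(ii)}

Let $(\Omega_m)_{m\ge1}$ be an $\F_{T/2}$-measurable partition of $\Omega$ into events of positive probability. Choose $y_m\in\R^2$ with $|y_m|\PP(\Omega_m)\ge1$. On $\Omega_m\times[T/2,T]$, let $(Y,Z)$ be the pair that Proposition \ref{pro:down} gives for $y=y_m$, and let $r_m$ be a bound for $|Z|$. Then $\xi:=Y_T$ satisfies $|\xi|\le K$.

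Put $g:=0$ for $t<T/2$. On $\Omega_m\times[T/2,T]$ put
\[
g^i(\omega,t,z):=\sigma\big(Y^i_t(\omega)\big)\big[\psi(|z^i|\wedge r_m)+\phi(|z|\wedge r_m)\big].
\]
This generator has the required growth. By \eqref{der} it satisfies (H1) with $\delta=1/2$ and a constant independent of $m$. The pair $(Y,Z)$ solves \eqref{bsde} on $[T/2,T]$.

Suppose that $(\bar Y,\bar Z)$ is a solution of class (D). On $\Omega_m\times[T/2,T]$ the generator is bounded and Lipschitz. The process
\[
{\bf 1}_{\Omega_m}\Big(\bar Y_t+\int_{T/2}^tg(s,\bar Z_s)\dd s\Big),\qquad t\in[T/2,T],
\]
is a local martingale of class (D) with a bounded terminal value. So it is a bounded martingale, and ${\bf 1}_{\Omega_m}(\bar Y,\bar Z)$ is a square-integrable solution for the data $({\bf 1}_{\Omega_m}\xi,{\bf 1}_{\Omega_m}g)$. The same is true of ${\bf 1}_{\Omega_m}(Y,Z)$. Uniqueness for Lipschitz generators \cite{PP} gives $\bar Y_{T/2}=y_m$ on $\Omega_m$. Consequently
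\[
\E|\bar Y_{T/2}|=\sum_m|y_m|\PP(\Omega_m)=\infty,
\]
which is impossible in class (D).\qed

\section{Homogeneous generators: proof of Theorems \ref{thm:hom} and \ref{thm:disc}}\label{sec:5}

\subsection{Proof of Theorem \ref{thm:hom}}

By homogeneity, $g_0(0)=0$ and
\begin{equation}\label{lip}
|g_0(z)-g_0(\bar z)|\le C(|z|+|\bar z|)^{p-1}|z-\bar z| .
\end{equation}
In particular, $g$ satisfies (H1).

\medskip\noindent\emph{Proof of} (i). Suppose that (AB$'$) fails. Let $G$ be the set of unit vectors $a$ such that $a^\top g_0(z)\le0$ whenever $a^\top z=0$.

If a unit vector $a$ is not in $G$, there is $z$ with $|z|=1$, $a^\top z=0$ and $a^\top g_0(z)>0$. For unit vectors $\bar a$ near $a$, the normalization $\bar z$ of $(I-\bar a\bar a^\top)z$ satisfies $\bar a^\top\bar z=0$ and $\bar a^\top g_0(\bar z)\ge\frac12a^\top g_0(z)$. In particular, $G$ is compact. Its convex hull does not contain $0$, since (AB$'$) fails. So there is $e\in\R^n$ with $a^\top e\ge2$ for all $a\in G$; we take $e=0$ if $G$ is empty.

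The compact set $\Sigma:=\{a:|a|=1,\ a^\top e\le3/2\}$ is disjoint from $G$. By the local bound just obtained, there is $c>0$ such that each $a\in\Sigma$ admits $z_a$ with
\[
|z_a|=1,\qquad a^\top z_a=0,\qquad a^\top g_0(z_a)\ge c .
\]
Put $c':=c/(4+4|e|)$, and choose $r_0$ so large that
\[
c\,r_0^{p-1}\ge1,\qquad\int_{r_0}^\infty\frac{{\rm d}r}{c'r^p}\le\frac T2 .
\]

Given $N>r_0$, let $r(t)$ solve $r'=-c'r^p$ with $r(T/2)=N$. It reaches $r_0$ at some time $t_2\le T$. On $[T/2,t_2]$ set
\[
w(t,y):=|y+r(t)e|^2-r(t)^2 .
\]
Where $w=0$ we have $y+re=ra$ with $|a|=1$, and $\nabla_yw=2ra$. For $f=g_0$, the expression in \eqref{conf} equals
\[
2r\Big[c'r^p(1-a^\top e)-a^\top g_0(z)+\frac{|z|^2}{2r}\Big].
\]
If $a\notin\Sigma$, this is negative for $z=0$. If $a\in\Sigma$, take $z=rz_a$. The bracket is then at most $cr^p/4-cr^p+r/2<0$.

The initial ball has radius $N$, so it contains a point of norm at least $N$. Apply Lemma \ref{lem:conf} from this point, and put $Z=0$ after $t_2$. We obtain a bounded solution $(X,Z)$ on $[T/2,T]$ for the generator $g_0$, with $Z$ bounded and
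\begin{equation}\label{noapb}
|X_{T/2}|\ge N,\qquad|X_T|\le(1+|e|)r_0 .
\end{equation}
Let $Y$ solve the pathwise Lipschitz equation $Y_t=X_t-\int_{T/2}^th(s,Y_s,Z_s)\dd s$. Then $(Y,Z)$ is a bounded solution for $g$, with $|Y_{T/2}|\ge N$ and $|Y_T|\le(1+|e|)r_0+T\|h\|_\infty$.

Call this solution $(Y^{(m)},Z^{(m)})$ when $N=r_0+m$. With the partition $(\Omega_m)$ of Section \ref{sec:4}, put
\[
\xi:=\sum_m{\bf 1}_{\Omega_m}Y^{(m)}_T\in L^\infty .
\]
Suppose that $(\bar Y,\bar Z)$ is a bounded solution with terminal value $\xi$. Replacing it by $(Y^{(m)},Z^{(m)})$ on $\Omega_m$, for one $m$, gives another bounded solution on $[T/2,T]$ with the same terminal value. By Proposition \ref{pro:uniq} the two coincide. So $|\bar Y_{T/2}|\ge m$ on $\Omega_m$ for every $m$, a contradiction.

\medskip\noindent\emph{Proof of} (ii). Let $P$ be the orthogonal projection onto the span of $a_1,\dots,a_k$, and let $E:=\ker P$. If $Pz=0$, the numbers $a_j^\top g_0(z)$ are nonpositive and add up to zero, so they all vanish. Thus $E$ is invariant. Since $\dim E<n$, the assumption gives $\dim E\le1$.

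Let $(Y,Z)$ be a bounded solution on $[t_0,T]$, and put $X_t:=Y_t+\int_{t_0}^th(s,Y_s,Z_s)\dd s$. Then $(X,Z)$ is a bounded solution for $g_0$, and $|X_T|\le M:=\|\xi\|_\infty+T\|h\|_\infty$. By Corollary \ref{cor:cont}, it suffices to bound $X$ independently of $t_0$. The constants below may depend on $M$, but not on $t_0$.

Comparing $z$ with $(I-a_ja_j^\top/|a_j|^2)z$ in \eqref{lip} gives
\[
a_j^\top g_0(z)\le C|z|^{p-1}|a_j^\top z| .
\]
Since $|Z|^{p-1}\in\BMO$, Lemma \ref{lem:gir} yields $a_j^\top X\le|a_j|M$ for each $j$. These quantities add up to zero, so they are also bounded from below. Hence $|PX|\le C$, which settles the case $E=\{0\}$.

Now let $E=\R v$ with $|v|=1$. For either sign put
\[
U:=\pm v^\top X+|PX|^2,\qquad W:=\pm v^\top Z+2(PX)^\top PZ .
\]
Then $|Z|\le|W|+C|PZ|$. It\^o's formula, the bound $|g_0(Z)|\le C|Z|^p$ and $p<2$ give
\[
{\rm d}U_t\ge\big(|PZ|^2-C|Z|^p\big)\dd t+W\dd B_t\ge-C\big(1+|W|^{p-1}|W|\big)\dd t+W\dd B_t .
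\]
By Lemma \ref{lem:gir}, $U\le C$. Hence $|v^\top X|\le C$.\qed

\begin{rmk}\label{rmk:p2}
The construction leading to \eqref{noapb} uses only $p>1$. So for a homogeneous quadratic generator, (AB$'$) is necessary for any a priori bound of $\|Y\|_{\s^\infty}$ in terms of $\|\xi\|_\infty$.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:disc}}

Replacing $(Y,Z)$ by $(SY,SZ)$, with $S$ invertible, replaces $Q$ by $SQ(S^{-1}\cdot)$ and $c$ by $(\det S)\,c(S^{-1}\cdot)$. The choice $S=\lambda I$ multiplies $c$ by $1/\lambda$. Factoring the cubic therefore shows that all cubics with $\Delta<0$ are equivalent under these changes, and so are all cubics with $\Delta>0$.

If $Q$ and $\bar Q$ have the same cubic, then $u^1(Q^2-\bar Q^2)=u^2(Q^1-\bar Q^1)$. Hence $Q(u)=\bar Q(u)+l(u)u$ for a real linear form $l$.

\medskip\noindent\emph{Proof of} (i). Identify $\R^2$ with $\mathbb C$, and write $u\cdot u$ for the complex square. The cubic of $\frac12u\cdot u$ is $\frac12|u|^2\operatorname{Im}u$, which has negative discriminant. So we may assume that $Q(u)=\frac12u\cdot u+l(u)u$.

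Let $(Y,Z)$ be a bounded solution with $\xi={\rm i}\pi{\bf 1}_A$. As in \cite{CN}, a change of measure removes the term $l(u)u$. Indeed, since $Z\in\BMO$, the processes $\tilde B^k:=B^k-\int l(Z_k)\dd t$ form a Brownian motion under an equivalent probability, and
\[
{\rm d}Y=-\frac12\sum_kZ_k\cdot Z_k\dd t+\sum_kZ_k\dd\tilde B^k .
\]
Under this probability $e^Y$ is a bounded complex martingale. Its terminal value $1-2\,{\bf 1}_A$ is real, so $e^Y$ is real. Being continuous and never zero, it keeps the sign of the constant $e^{Y_0}$. This contradicts $0<\PP(A)<1$. (Zeros of the complex Cole--Hopf transform were used in \cite{PS} to produce singularities of the complex Burgers equation.)

\medskip\noindent\emph{Proof of} (ii). We may assume that
\[
Q^i(u)=(u^i)^2+u^i(b_1u^1+b_2u^2),\qquad i=1,2 .
\]
If $b_1b_2\ne0$, multiplying $Y^i$ by $b_i$ leads to the generator $u^i(u^1+u^2)-\frac{\alpha_i}2(u^i)^2$ with $\alpha_i=-2/b_i$. By \cite[Theorem 1.1]{Wang}, this generator is globally solvable for $d=1$ and all $(\alpha_1,\alpha_2)\in\R^2$.

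If $b_2=0$, then $Q^1=(1+b_1)(u^1)^2$ and $Q^2=(u^2)^2+b_1u^1u^2$. This triangular generator satisfies assumptions (C1b)(ii) and (B2) of \cite{FHT25} with $\theta=0$, so it is globally solvable by Theorem 2.14 there. The case $b_1=0$ is symmetric.\qed

\appendix
\section{Auxiliary results on bounded solutions}

We use three facts from Kazamaki \cite{Kaz}. If $b\in\BMO$, then $B-\int b\dd t$ is a Brownian motion under an equivalent probability. The BMO norms under the two probabilities are equivalent. Finally, the energy inequality gives $\E_\tau[(\int_\tau^T|Z_s|^2\dd s)^2]\le2\|Z\|_{\BMO}^4$.

\begin{lem}\label{lem:gir}
Let $U$ be a bounded continuous real semimartingale on $[t_1,t_2]$ with
\[
{\rm d}U_t\ge-(c+v_t|W_t|)\dd t+W_t\dd B_t,
\]
where $c\ge0$ is a constant and $v,W\in\BMO$. Then $U_t\le\|U_{t_2}^+\|_\infty+c(t_2-t)$.
\end{lem}

\begin{proof}
Take $b:=v{\bf 1}_{W\ne0}W^\top/|W|$. Under the corresponding probability, $U_t+ct$ is a bounded local submartingale, hence a submartingale.
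\end{proof}

Assumption (H1) implies $|g^i|\le C(1+|y|+|z^i|^2+\sum_{j\ne i}|z^j|^{1+\delta})$. The next statement is thus a special case of \cite[Theorem 2.1]{FHT23}.

\begin{pro}\label{pro:loc}
Assume {\rm(H1)}. For every $K$ there is $\eps>0$ with the following property. For each $b\in(0,T]$ and each $\F_b$-measurable $\eta$ with $|\eta|\le K$, the equation has a bounded solution on $[(b-\eps)^+,b]$ with $Y_b=\eta$.
\end{pro}

\begin{pro}\label{pro:uniq}
Assume {\rm(H1)}. Two bounded solutions on $[t_0,T]$ with the same terminal value coincide.
\end{pro}

\begin{proof}
We follow \cite{HT}. Let $(U,W):=(Y-\bar Y,Z-\bar Z)$ be the difference of the two solutions, and put $N:=1+|Z|+|\bar Z|\in\BMO$. By (H1),
\[
g^i(t,Y,Z)-g^i(t,\bar Y,\bar Z)=W^ib^{(i)}+r^i,\qquad|b^{(i)}|\le CN,\qquad|r^i|\le C(N|U|+N^\delta|W|).
\]
Let $\E^i$ denote expectation under the probability associated with $b^{(i)}$.

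Suppose that $U_s=0$ for some $s\in(t_0,T]$, and take all norms on $J:=[(s-\eps)\vee t_0,s]$. For stopping times $\tau$ with values in $J$,
\[
|U^i_\tau|^2+\E^i_\tau\int_\tau^s|W^i|^2\dd t=\E^i_\tau\Big[\Big(\int_\tau^sr^i\dd t\Big)^2\Big].
\]
H\"older's inequality gives
\[
\Big(\int_\tau^sr^i\dd t\Big)^2\le C\eps\|U\|_{\s^\infty}^2\int_\tau^sN^2\dd t+C\eps^{1-\delta}\Big(\int_\tau^sN^2\dd t\Big)^\delta\int_\tau^s|W|^2\dd t .
\]
By the energy inequality and the equivalence of the BMO norms,
\[
\|U\|_{\s^\infty}^2+\|W\|_{\BMO}^2\le C(\eps+\eps^{1-\delta})\big(\|U\|_{\s^\infty}^2+\|W\|_{\BMO}^2\big),
\]
with $C$ independent of $s$ and $\eps$. For small $\eps$ this forces $(U,W)=0$ on $J$. Finitely many such steps cover $[t_0,T]$.
\end{proof}

\begin{cor}\label{cor:cont}
Assume {\rm(H1)} and let $\xi\in L^\infty$. Suppose that there is $K\ge\|\xi\|_\infty$ such that every bounded solution with terminal value $\xi$, on any interval $[t_0,T]$, satisfies $|Y|\le K$. Then \eqref{bsde} has exactly one bounded solution on $[0,T]$.
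\end{cor}

\begin{proof}
Apply Proposition \ref{pro:loc} successively with $b=T,T-\eps,T-2\eps,\dots$, always with the same $K$. Uniqueness is Proposition \ref{pro:uniq}.
\end{proof}

\end{document}
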